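\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\title[Sharp conditions for the largest gaps in Gaussian zeros]{Sharp decay conditions for the Poisson approximation of the largest gaps between Gaussian zeros}
\author{Claude}
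\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the covariance $K$ of a smooth stationary Gaussian process must decay for the largest gaps between its zeros to be asymptotically Poisson. We work under a mild positivity condition, which holds if $K\ge0$ or if the spectral density is bounded below near the origin. We show that $K(x)=o((\log x)^{-2})$ is then sufficient and that $K(x)=O((\log x)^{-2})$ is not; previously polynomial decay was required. If $K(x)\sim A(\log x)^{-\gamma}$, the approximation holds exactly when $\gamma$ exceeds the golden ratio, as predicted by Feng and Muirhead, and at the golden ratio the limit is an explicit Cox process. Without the positivity condition no power of the logarithm suffices, which disproves their conjecture in the generality in which it was posed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a centred stationary Gaussian process (SGP) on $\R$ with $C^1$ paths and covariance $K(x)=\E[f(0)f(x)]$, normalised so that $K(0)=1$. The zeros of $f$ cut the line into intervals, which we call \emph{gaps}. We ask how fast $K$ must decay for the largest gaps in a long interval to behave like the extremes of an independent sample.

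Such behaviour is classical for runs of heads in coin tossing \cite{gsw86}, and is also known for the largest eigenvalue gaps of the CUE and GUE \cite{fw25}. For two other extreme statistics of an SGP the required decay is well understood. The smallest gaps between zeros need no rate of decay \cite{fgy24}. High exceedances are Poisson under Berman's condition $K(x)\log x\to0$ \cite{ber64}, and have a Cox limit if $K(x)\log x$ tends to a positive constant \cite{my75,llr83}.

For the largest gaps, the Poisson approximation was recently proved by Feng and Muirhead \cite{fm26}. They treat $C^2$-smooth processes with a spectral density in two cases:
\begin{itemize}
\item $K$ decays faster than every polynomial and $\int K\ne0$;
\item $K(x)\sim x^{-\alpha}$ with $\alpha\neq 1$, $K>0$, and $|K'|/K$ is bounded.
\end{itemize}
To our knowledge this is the strongest result available. They conjectured that there is a critical exponent $\gamma_0$ such that the approximation holds for every smooth SGP with $K(x)(\log x)^\gamma\to0$ for some $\gamma>\gamma_0$, and can fail below $\gamma_0$. They also gave a heuristic argument that $\gamma_0$ is the golden ratio $\varphi=(1+\sqrt5)/2$.

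In this paper we settle this conjecture. The critical exponent is $\varphi$ for kernels asymptotic to a power of the logarithm. It is $2$ for general kernels satisfying a positivity condition. For unrestricted kernels it does not exist.

\subsection{Main results}
We use the normalisation of \cite{fm26}. Let $G(r)$ be the probability that $f$ has no zero in $[0,r]$, and set
\[ \lambda(r)=-G'(r),\qquad \theta(r)=-\log\lambda(r). \]
The function $\lambda(r)$ is the intensity of gaps longer than $r$ (see Lemma \ref{l:G}). Listing the zeros as $(z_i)$ in increasing order, define
\[ \Psi_R=\sum_{i:\,z_i\in[0,R]}\delta_{(z_i/R,\ \theta(z_{i+1}-z_i)-\log R)} . \]
We say that \emph{the Poisson approximation holds} if, as $R\to\infty$, $\Psi_R$ converges in law to the Poisson process of intensity $dx\otimes e^{-y}dy$. Convergence is for the vague topology on $[0,1]\times(\R\cup\{\infty\})$.

Our positivity condition is the following:
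\begin{equation}\tag{P}
K=K_++K_0,\ \text{ where $K_+,K_0$ are covariance kernels, $K_+\ge0$, and $K_+\not\equiv0$.}
\end{equation}
It holds if $K\geq0$, or if $f$ has a spectral density which is bounded below near the origin, or if $K$ is eventually non-negative and not integrable (Lemma \ref{l:P}).

\begin{theorem}\label{t:main}
Let $f$ be a $C^1$-smooth SGP satisfying \textup{(P)}. If
\[ K(x)(\log x)^2\to0\qquad\text{as }x\to\infty, \]
then the Poisson approximation holds.
\end{theorem}

Theorem \ref{t:main} contains both cases of \cite{fm26}. It also covers the exponent $\alpha=1$ left open there, and slowly decaying oscillatory kernels such as $\sin(x)/x$ and the Bessel function $J_0$.

When the decay is regular the threshold is lower, and we identify the limit on both sides of it and at criticality.

\begin{theorem}\label{t:gold}
Let $f$ be a $C^1$-smooth SGP with a spectral density, and suppose that $K(x)\sim A(\log x)^{-\gamma}$ for some $A,\gamma>0$.
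\begin{enumerate}
\item If $\gamma>\varphi$, the Poisson approximation holds.
\item If $\gamma=\varphi$, then $\Psi_R$ converges in law to the Cox process with random intensity
\[ e^{-\beta^2/2}\cosh(\beta N)\,dx\otimes e^{-y}dy,\qquad \beta=\sqrt2\,A^{(\varphi-1)/2}, \]
where $N$ is a standard Gaussian variable.
\item If $\gamma<\varphi$, then $\Psi_R$ converges in law to the empty configuration.
\end{enumerate}
\end{theorem}

Finally, the decay rate in Theorem \ref{t:main} is optimal, and condition (P) cannot be dropped.

\begin{theorem}\label{t:counter}
The Poisson approximation fails for some $C^\infty$-smooth SGP of each of the following types:
\begin{enumerate}
\item $f$ has a spectral density bounded below near the origin, and $K(x)=O((\log x)^{-2})$;
\item $f$ has a spectral density, and $K(x)=O(\exp(-(\log x)^{1/8}))$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of proof and outline of the paper}
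Following \cite{fm26}, we show that distant gaps are almost independent (`splitting') and that large gaps do not occur close together (`absence of clustering'). The proofs there lose powers of the gap length and of $R$, which logarithmic decay cannot absorb, so we use different arguments for both steps.

In Section \ref{s:split} we view the presence of a large gap in a block as an increasing function of the pair $(f,-f)$. Slepian's lemma then decouples all blocks at once, at the price of a small random shift of the level. Such shifts are familiar from \cite{my75,dm17} and from sprinkled decoupling \cite{mui23}. We control their effect through the capacity, whose role in persistence is developed in \cite{ffm26}.

Section \ref{s:clus} contains the main new step. The bound $G(r)^{1+\eta}$ used in \cite{fm26} for the probability of two gaps is false under logarithmic decay. We show instead that a second gap costs more than any power of the distance. To do so we resample a small part of the process, and use the tangent plane to the log-concave persistence probability.

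Theorems \ref{t:main}, \ref{t:gold} and \ref{t:counter} are proved in Sections \ref{s:pois}, \ref{s:gold} and \ref{s:counter} respectively. Section \ref{s:prelim} collects the tools.

\subsection{Remarks on the decay condition}
The three thresholds have a common explanation. Let $r$ be the order of the largest gap in $[0,R]$, and let $\capa(r)$ be the capacity of an interval of length $r$. Correlations at distance $R$ act like a level shift of size $|K(R)|^{1/2}$, and such a shift is harmless when
\[ |K(R)|\,\capa(r)\,\log R\to0 . \]
Under (P) we have $\capa(r)=O(\log R)$, which gives the exponent $2$. If $K(x)\sim A(\log x)^{-\gamma}$, the correlations at distance $r$ reduce the capacity to order $(\log R)^{\gamma/(1+\gamma)}$, and we recover the heuristic of \cite{fm26}. An upper bound on $K$ does not force this reduction. Without (P), the capacity can be much larger than $\log R$.

We do not know whether polynomial decay suffices in the absence of (P).

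\section{Preliminaries}\label{s:prelim}

Throughout, $f$ is a $C^1$-smooth SGP with $K(x)\to0$. We write
\[ \bar K(s)=\sup_{x\ge s}|K(x)|,\qquad \ell=\ell(r)=\sqrt{2\log r}, \]
and let $\Phi$ be the standard Gaussian distribution function. The variables $N,N_i$ are standard Gaussians, independent of each other and of everything else. Constants $c,C>0$ may change from line to line. An SGP $\xi$ is a \emph{component} of $f$ if $f=\xi+g$ in law for an independent SGP $g$. Equivalently, the spectral measure of $\xi$ is dominated by that of $f$.

\subsection{Basic properties of Gaussian processes}
The Borell--TIS inequality and a union bound give, for every $\eps>0$ and all large $u$,
\begin{equation}\label{e:sup}
\lim_{r\to\infty}\P\Big[\sup_{[0,r]}|f|>(1+\eps)\ell\Big]=0,\qquad \P\Big[\sup_{[0,1]}|f'|>u\Big]\le e^{-cu^2}.
\end{equation}
Since $K\to0$, the spectral measure has no atoms, so the values of $f$ at distinct points form a non-degenerate vector. By Rice's formula the zeros have finite intensity. By Bulinskaya's lemma \cite{aw09} they are almost surely simple, and for fixed $r>0$ almost surely no two of them are at distance $r$.

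If $Y$ is centred and jointly Gaussian with $f$, and $h=\Cov(Y,f(\cdot))$, the Cameron--Martin formula states that
\begin{equation}\label{e:cm}
\P[f+h\in E]=\E\big[\id_{f\in E}\,e^{Y-\Var(Y)/2}\big].
\end{equation}
For a finite positive measure $\nu$, let $\|\nu\|$ be its mass and $\calE(\nu)=\iint K(x-y)\,d\nu(x)d\nu(y)$ its energy. The \emph{capacity} $\capa(r)$ is the reciprocal of the least energy of a probability measure on $[0,r]$.

\begin{lemma}[Level shifts]\label{l:shift}
Assume \textup{(P)}. Then $\capa(r)\le Cr$ for $r\ge1$. If $E$ is an increasing event depending on an interval of length $r$, with $0<\P[E]<1$, then $t\mapsto\Phi^{-1}(\P[f+t\in E])$ is $\capa(r)^{1/2}$-Lipschitz.
\end{lemma}

\begin{proof}
We have $K_+\ge c$ on $[-c,c]$. Cutting $[0,r]$ into $O(r)$ intervals $J$ of length at most $c$ gives $\calE(\nu)\ge c\sum_J\nu(J)^2\ge c'\|\nu\|^2/r$.

By \eqref{e:cm} and the Neyman--Pearson lemma, a shift by $h$ changes $\Phi^{-1}$ of any probability by at most $\Var(Y)^{1/2}$. An energy-minimising probability measure $\nu$ satisfies the first-order condition $K*\nu\ge\calE(\nu)$ on the interval. Hence $Y=\capa(r)\int f\,d\nu$ has variance $\capa(r)$ and gives $h\ge1$ there. The claim follows since $E$ is increasing.
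\end{proof}

We use the following block form of Slepian's lemma \cite{jpp83}. Blocks of size one give the usual form.

\begin{proposition}[Slepian's lemma]\label{p:slep}
Let $X,Y$ be Gaussian vectors with the same mean, whose index set is partitioned into blocks. Suppose that $\Cov(X_a,X_b)\le\Cov(Y_a,Y_b)$ for all $a,b$, with equality within each block. Let $E_i$ be a closed set depending on the $i$-th block. If the $E_i$ are all increasing or all decreasing, then $\P[X\in\cap_iE_i]\le\P[Y\in\cap_iE_i]$.
\end{proposition}

Indeed, for a product of smooth non-negative functions of the blocks, all monotone in the same direction, the mixed derivatives across blocks are non-negative. So Gaussian interpolation applies. By discretisation we may use the result for events defined by maxima and minima of piecewise continuous processes.

\begin{proposition}[Decoupling, {\cite[Theorem 1]{cdp15}}]\label{p:dec}
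Let $\xi\neq0$ be an SGP with a bounded, compactly supported spectral density. There is a $q\geq1$ such that, for every finite $D\subset\Z$, the covariance matrix of $\xi|_D$ is at most $q\Var(\xi(0))$ times the identity. For all non-negative functions $F_j$,
\[ \E\prod_{j\in D}F_j(\xi(j))\le\prod_{j\in D}\big(\E F_j(\xi(0))^q\big)^{1/q}. \]
\end{proposition}

\begin{lemma}\label{l:P}
Each of the following implies \textup{(P)}: (i) $K\ge0$; (ii) $f$ has a spectral density bounded below near the origin; (iii) $K$ is eventually non-negative and not integrable.
\end{lemma}

\begin{proof}
In case (i) take $K_+=K$, and in case (ii) take a small multiple of a Fej\'er kernel. In case (iii) take $K_+=K*\psi$ with $\psi(x)=e^{-|x|/T}/(2T)$, whose Fourier transform lies in $(0,1]$. Choose $u$ such that $K\ge0$ outside $[-u,u]$ and $\int_{-u}^uK>0$. Then, for large $T$,
\[ K_+(x)\ge\psi(x)\Big(\int_{-u}^uK-2u(e^{u/T}-1)\Big)>0. \qedhere \]
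\end{proof}

\subsection{Persistence events}
For a sign $\sigma$ let $\calP^\sigma_I=\{\sigma f>0\text{ on }I\}$, and put
\[ P(r)=\P[\calP^+_{[0,r]}]=G(r)/2,\qquad L=L(r)=-\log P(r). \]

\begin{lemma}\label{l:L}
For large $r$,
\[ L(r)\ge\min\Big\{\frac{\log r}{8\bar K(\sqrt r)},\ r^{1/4}\Big\}-\log2 . \]
In particular $L(r)/(\log r)^2\to\infty$ if $K(x)\log x\to0$. Under \textup{(P)} we also have $L(r)\le(1+o(1))\capa(r)\log r$.
\end{lemma}

\begin{proof}
Let $\kappa=\bar K(\sqrt r)$ and $a=\frac12\sqrt{\log r}$. Use Slepian's lemma to compare the values of $f$ at spacing $\sqrt r$ with $\sqrt\kappa N+\sqrt{1-\kappa}N_i$. This gives
\[ P(r)\le\P[\sqrt\kappa N>a]+\Phi\big(a/\sqrt{1-\kappa}\big)^{\sqrt r}\le e^{-(\log r)/(8\kappa)}+e^{-r^{1/4}}. \]
For the last claim, \eqref{e:sup} and Lemma \ref{l:shift} give $P(r)\ge\Phi(-(1+\eps)\ell\capa(r)^{1/2})$ for large $r$.
\end{proof}

The next lemma bounds the effect of an arbitrary perturbation by a linear functional.

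\begin{lemma}[Tangent measure]\label{l:tan}
Assume \textup{(P)}, and let $I$ be a compact interval of large length $r$. There is a positive measure $\nu$ on $I$, symmetric about the midpoint, such that $\calE(\nu)\le2L$ and
\begin{equation}\label{e:tan}
\P[f+h\ge0\text{ on }I]\le P(r)\exp\Big(\int h\,d\nu\Big)
\end{equation}
for every bounded upper semicontinuous function $h$. Its mass $S=S(r)$ satisfies
\begin{equation}\label{e:S}
cL^2/\log r\le S^2\le2\capa(r)L .
\end{equation}
\end{lemma}

\begin{proof}
Let $D\subset I$ be finite and symmetric, and let $p_D=\P[f\ge0\text{ on }D]$. The function $h\mapsto\log\P[f+h\ge0\text{ on }D]$ on $\R^D$ is smooth and increasing, and it is concave by Pr\'ekopa's theorem. Its gradient at $0$ is therefore a positive measure $\nu_D$ satisfying
\[ \P[f+h\ge0\text{ on }D]\le p_D\exp\Big(\int h\,d\nu_D\Big). \]
It is symmetric because $f$ is reversible.

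Let $Y=\int f\,d\nu_D$. Applying \eqref{e:cm} to $tY$ and differentiating at $t=0$ gives $\E[Y\mid f\ge0\text{ on }D]=\calE(\nu_D)$. By Jensen's inequality, $p_De^{\calE(\nu_D)}\le\E e^Y=e^{\calE(\nu_D)/2}$. Hence $\calE(\nu_D)\le2L$ and $\|\nu_D\|^2\le2\capa(r)L$.

Let $D$ increase to a dense set, so that $p_D\to P(r)$, and let $\nu$ be a weak limit point of the $\nu_D$. Then \eqref{e:tan} holds for continuous $h$, and extends by approximation from above. Taking $h=2\ell$ and using \eqref{e:sup} gives $1/2\le e^{-L+2\ell S}$, which is the lower bound in \eqref{e:S}.
\end{proof}

The main use of (P) is the following.

\begin{lemma}\label{l:abs}
Assume \textup{(P)}, and let $c_0=(2K_+(0)/\pi)^{1/2}$. For every $t\ge0$ and every finite positive measure $\nu$ of compact support,
\begin{equation}\label{e:abs}
\E\exp\Big(-t\int|f|\,d\nu\Big)\le\exp\big(-c_0t\|\nu\|+t^2\calE(\nu)/2\big).
\end{equation}
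Consequently $\capa(r)\le8c_0^{-2}L(r)$.
\end{lemma}

\begin{proof}
Write $f=\xi+g$, where $\xi$ has covariance $K_+$, and condition on $g$. By symmetry and convexity, $\int|\xi+g|\,d\nu$ has mean at least $\E|\xi(0)|\,\|\nu\|=c_0\|\nu\|$. It is the supremum, over functions $|s|\le1$, of the Gaussian variables $\int s(\xi+g)\,d\nu$. As $K_+\ge0$, these have variance at most $\iint K_+\,d\nu\, d\nu\le\calE(\nu)$. Gaussian concentration now gives \eqref{e:abs}.

If $\nu$ is a probability measure on $[0,r]$, then by Cauchy--Schwarz
\[ P(r)\le\E\exp\Big(t\int f\,d\nu-t\int|f|\,d\nu\Big)\le\exp\big(-c_0t+2t^2\calE(\nu)\big). \]
Optimising over $t$ gives $L\ge c_0^2/(8\calE(\nu))$.
\end{proof}

\subsection{The gap probability and its derivative}
Let $\calN_r(J)$ count the gaps longer than $r$ whose left endpoint is in $J$. Let $\calN_r^\pm(J)$ count those on which $f$ has the given sign.

\begin{lemma}\label{l:G}
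The function $G$ is convex and $C^1$, and $\E\calN_r(J)=|J|\lambda(r)$. Under \textup{(P)}, for large $r$,
\[ P(r-r^{-2})\le3P(r)\qquad\text{and}\qquad0<\lambda(r)\le4r^2P(r). \]
\end{lemma}

\begin{proof}
The function $r\mapsto\E\calN_r([0,1])$ is non-increasing. It is continuous, since almost surely no gap has length exactly $r$. All gaps are finite because $G\to0$. By stationarity,
\[ G(r)=\E\sum_{z_i\in[0,1]}(z_{i+1}-z_i-r)_+=\int_r^\infty\E\calN_t([0,1])\,dt, \]
which proves the first statement. Under (P) we have $G>0$ everywhere, and hence $\lambda>0$.

Let $\eta=r^{-2}$. By \eqref{e:sup}, $\sup_{[r-1,r]}|f'|\le C\sqrt L$ outside an event of probability $e^{-L}$. So \eqref{e:tan} gives
\[ P(r-\eta)\le P(r)+P(r)\exp(C\eta\sqrt LS). \]
Here $\eta\sqrt LS=O(r^{-1/2}\log r)$ by \eqref{e:S} and Lemmas \ref{l:shift} and \ref{l:L}. Finally, convexity gives $\eta\lambda(r)\le G(r-\eta)-G(r)$.
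\end{proof}

The event that a long gap starts in a given interval is not monotone, but it is a difference of monotone events. For a compact interval $J$ define
\[ M_r^\sigma(J)=\max_{x\in J}\ \min_{[x,x+r]}\sigma f,\qquad M_r(J)=\max\{M_r^+(J),M_r^-(J)\}. \]
If $J$ has left endpoint $u$, then up to null sets
\begin{equation}\label{e:M}
\{M_r^\sigma(J)>0\}=\calP^\sigma_{[u,u+r]}\cup\{\calN^\sigma_r(J)\ge1\}.
\end{equation}
If $|J|\le r$, the union is disjoint and $\calN_r^\sigma(J)\le1$. The two events on the right have comparable probability when $|J|$ is the length
\[ b=b(r)=P(r)/\lambda(r). \]
Indeed, convexity of $G$ and \eqref{e:M} give
\begin{equation}\label{e:b}
P(r+b)\ge\tfrac12P(r),\qquad P(r)\le\P[M_r^+(J)>0]\le\tfrac32P(r)\quad\text{if }|J|\le b .
\end{equation}

\section{Splitting of gap probabilities}\label{s:split}

We first bound the dependence between many blocks by a sum of one-block terms.

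\begin{proposition}[Splitting]\label{p:split}
Let $B_1,\dots,B_n$ be compact intervals and $r_i>0$, and suppose that the intervals $U_i=B_i+[0,r_i]$ are disjoint. Let $X$ be a continuous Gaussian process with arbitrary mean, such that $|\Cov(X(x),X(y))|\le\kappa$ whenever $x,y$ lie in different $U_i$. Define $M_i=M_{r_i}(B_i)$ with $X$ in place of $f$. Then
\[ \Big|\P[M_i\le0\ \forall i]-\prod_i\P[M_i\le0]\Big|\le2\sum_i\P\big[|M_i|\le\sqrt\kappa|N|\big]. \]
\end{proposition}

\begin{proof}
Let $X'$ have the law of $X$ on each $U_i$, independently for different $i$, and define $M_i'$ accordingly. Consider the processes
\[ \sigma X(x)+\sqrt\kappa N_i\qquad\text{and}\qquad\sigma X'(x)+\sqrt\kappa N, \]
where the $i$-th block of indices is $(\sigma,x)\in\{-,+\}\times U_i$. Their means agree, as do their covariances within blocks. Across blocks, the first has covariance at most $\kappa$ and the second exactly $\kappa$. By Proposition \ref{p:slep},
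\[ \P[M_i+\sqrt\kappa N_i\le0\ \forall i]\le\P[M_i'+\sqrt\kappa N\le0\ \forall i]. \]
Similarly, $\sigma X(x)+\sqrt\kappa N$ has non-negative covariance across blocks, so
\[ \P[M_i+\sqrt\kappa N\le0\ \forall i]\ge\P[M_i'+\sqrt\kappa N_i\le0\ \forall i]. \]
Removing the added Gaussian variables changes each of these four probabilities by at most $\sum_i\P[|M_i|\le\sqrt\kappa|N|]$.
\end{proof}

\begin{lemma}\label{l:anti}
Assume \textup{(P)}. Let $r$ be large, and suppose that $\eps:=(\kappa\capa(r+b)L(r))^{1/2}\le1$. Then for every compact interval $B$,
\[ \P\big[|M_r(B)|\le\sqrt\kappa|N|\big]\le C\eps\big(|B|\lambda(r)+P(r)\big). \]
\end{lemma}

\begin{proof}
Tile $B$ by at most $|B|/b+1$ intervals $J$ of length at most $b$. Then $M_r(B)$ equals one of the $M_r^\sigma(J)$. By symmetry it suffices to show that $\P[|M_r^+(J)|\le\sqrt\kappa|N|]\le C\eps P(r)$.

Write $\P[M_r^+(J)>0]=\Phi(-a)$. By \eqref{e:b}, $1\le a\le\sqrt{2L}$. Put $u=(\kappa\capa(r+b))^{1/2}|N|$, so that $au\le\sqrt2\eps|N|$. By Lemma \ref{l:shift}, the conditional probability given $N$ is at most
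\[ \Phi(-a+u)-\Phi(-a-u)\le2ue^{au}\Phi'(a)\le4aue^{au}\Phi(-a). \]
Take expectations and use \eqref{e:b} again.
\end{proof}

\section{Absence of clustering}\label{s:clus}

For $d\ge0$ let $I_2=[d/2,d/2+r]$ and $I_1=-I_2$, and define
\[ \phi(r,d)=\max_{\sigma_1,\sigma_2}\P\big[\calP^{\sigma_1}_{I_1}\cap\calP^{\sigma_2}_{I_2}\big]. \]

\begin{proposition}\label{p:clus}
Assume \textup{(P)} and $K(x)\log x\to0$, and fix $n\geq1$. Then for all large $r$ and all $d\ge0$,
\begin{align}
\phi(r,d)&\le4P(r)^2\exp\big(2\bar K(d)S(r)^2\big),\label{e:far}\\
\phi(r,d)&\le P(r)\big((r+d)^{-n}+4P(r)^{1/2}\big).\label{e:near}
\end{align}
\end{proposition}

\begin{corollary}\label{c:b}
Under the same assumptions, $b(r)\le r$ for large $r$, and $\theta(r)\sim L(r)$.
\end{corollary}

\begin{proof}
We have $G(2r)\le2\phi(r,0)=o(P(r))$, so $r\lambda(r)\ge G(r)-G(2r)\ge P(r)$. Together with Lemma \ref{l:G} this gives $\theta=L+O(\log r)$, and $\log r=o(L)$ by Lemma \ref{l:L}.
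\end{proof}

The key estimate is the following. Let $\nu$ be the tangent measure of $I_2$ from Lemma \ref{l:tan}.

\begin{lemma}\label{l:key}
Assume \textup{(P)}. Let $0\le u<(d+r)/2$ satisfy $\nu(\{u\})=0$, and put
\[ k(x)=\bar K\big(\big||x|-u\big|\big)^{1/2},\qquad T=\int k\,d\nu. \]
Then
\[ \phi(r,d)\le8P(r)\exp\Big(-\frac{c_0^2S^2}{32(L+T^2)}\Big). \]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:clus} assuming Lemma \ref{l:key}]
Let $\kappa=\bar K(d)$. Since $\P[N_1,N_2\ge0]=1/4$, Slepian's lemma and \eqref{e:tan} give
\begin{align*}
\P\big[\calP^{\sigma_1}_{I_1}\cap\calP^{\sigma_2}_{I_2}\big]&\le4\P\big[\sigma_if+\sqrt\kappa N_i\ge0\text{ on }I_i,\ i=1,2\big]\\
&\le4\E\big[\P[f+\sqrt\kappa N\ge0\text{ on }I_2\mid N]^2\big]\le4P(r)^2\,\E e^{2\sqrt\kappa SN}.
\end{align*}
This is \eqref{e:far}.

To prove \eqref{e:near}, suppose first that $d\le r$. For each $x\in I_2$, the average of $k(x)$ over $u\in[d/2,(d+r)/2)$ is at most $\bar K(\sqrt r)^{1/2}+4/\sqrt r$. Hence there is an admissible $u$ with $T^2/S^2=o(1/\log r)$. Also $L/S^2=o(1/\log r)$, by \eqref{e:S} and Lemma \ref{l:L}. So Lemma \ref{l:key} gives $\phi(r,d)\le(2r)^{-n}P(r)$ for large $r$.

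Now suppose that $d>r$, and let $\kappa=\bar K(d/2)=o(1/\log d)$. If $\kappa S^2\le L/4$, then \eqref{e:far} gives $\phi(r,d)\le4P(r)^{3/2}$. Otherwise take $u=0$. Then $T^2\le\kappa S^2$, so $S^2/(L+T^2)\ge1/(5\kappa)$, and Lemma \ref{l:key} gives $\phi(r,d)\le(2d)^{-n}P(r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Cut the line into the regions $D_-=(-\infty,-u)$, $D_0=[-u,u]$ and $D_+=(u,\infty)$. If $x$ and $y$ lie in different regions, one of the points $\pm u$ lies between them, and so
\begin{equation}\label{e:k}
|K(x-y)|\le k(x)k(y).
\end{equation}
Let $\delta>0$, and let $g,\xi,\xi_-,\xi_0,\xi_+,\xi_+'$ be independent copies of $f$. On the disjoint union of $I_1$ and $I_2$ define, for $x\in I_i\cap D_j$,
\[ X(x)=\sigma_i(g+\delta\xi)(x)+\delta k(x)N_j,\qquad Y(x)=\sigma_i(g+\delta\xi_j)(x)+\delta k(x)N. \]
The covariances of $X$ and $Y$ agree within each region. Across regions, that of $Y$ is the larger by \eqref{e:k}. Since $g+\delta\xi$ has the law of a multiple of $f$, Slepian's lemma gives
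\[ \P\big[\calP^{\sigma_1}_{I_1}\cap\calP^{\sigma_2}_{I_2}\big]\le8\P[X\ge0]\le8\P[Y\ge0]. \]

Given $(g,\xi_0,N)$, the events $\{Y\ge0\text{ on }I_i\}$, $i=1,2$, are independent. Call their conditional probabilities $p_1,p_2$. By reflection and sign symmetry, $p_1$ and $p_2$ have the same law, and it does not depend on the signs. By Cauchy--Schwarz,
\[ \P[Y\ge0]=\E[p_1p_2]\le\E[p_2^2]=\P[g+\delta h\ge0\text{ on }I_2], \]
where
\[ h=kN+\xi_0\id_{D_0}+\min\{\xi_+,\xi_+'\}\id_{D_+}. \]
The function $h$ is independent of $g$. It is continuous except at the $\nu$-null point $u$, where we may increase it to make it upper semicontinuous. By \eqref{e:tan}, the last probability is at most $P(r)\,\E\exp(\delta\int h\,d\nu)$.

Let $\nu_0,\nu_+$ be the restrictions of $\nu$ to $D_0,D_+$. Then
\[ \int h\,d\nu=TN+\int\xi_0\,d\nu_0+\int\frac{\xi_++\xi_+'}2\,d\nu_+-\int\frac{|\xi_+-\xi_+'|}2\,d\nu_+ , \]
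and the four terms are independent. The first three are centred Gaussians, with total variance $T^2+\calE(\nu_0)+\calE(\nu_+)/2$. For the fourth we use \eqref{e:abs} with $t=\delta/\sqrt2$. This gives
\[ \log\E\exp\Big(\delta\int h\,d\nu\Big)\le-\frac{c_0\delta\|\nu_+\|}{\sqrt2}+\frac{\delta^2}2\big(T^2+\calE(\nu_0)+\calE(\nu_+)\big). \]
Since $\nu$ is symmetric and $u$ lies to the left of the midpoint of $I_2$, we have $\|\nu_+\|\ge S/2$. By \eqref{e:k}, $\calE(\nu_0)+\calE(\nu_+)\le\calE(\nu)+T^2\le2L+T^2$. So the right-hand side is at most
\[ -\frac{c_0\delta S}{2\sqrt2}+\delta^2(L+T^2), \]
and we conclude by optimising over $\delta$.
\end{proof}

\section{Poisson approximation}\label{s:pois}

Assume (P). For $y\in\R$ and large $R$, let $r_R(y)$ be the largest solution of $\lambda(r)=e^{-y}/R$. Then $r_R(y)\to\infty$, and the points of $\Psi_R$ above height $y$ correspond to the gaps longer than $r_R(y)$. Above any fixed height, the mean measure of $\Psi_R$ is therefore exactly $dx\otimes e^{-y}dy$ for large $R$.

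\subsection{A general criterion}
The criterion allows one Gaussian variable to carry the long-range dependence. For each $R$, let $Z=Z_R$ be a standard Gaussian variable, jointly Gaussian with $f$, and let $\tau=\Cov(Z,f(\cdot))$. Define the scales $s=Re^{-\sqrt{\log R}}$ and $s'=s/\log R$, and put
\[ \kappa_R=\sup\big\{|K(x-x')-\tau(x)\tau(x')|:\ x,x'\in[0,2R],\ |x-x'|\ge s'/2\big\}. \]

\begin{proposition}\label{p:gen}
Assume \textup{(P)} and $K(x)\log x\to0$. Let $w$ be a positive function with $\E w(N)=1$. Suppose that for every $y\in\R$ the following hold, where $r=r_R(y)$, $b=b(r)$ and $\Gamma_R=\capa(r+b)\log R$:
\begin{enumerate}
\item $\kappa_R\Gamma_R\to0$ and $\bar K(R^{1/4})\Gamma_R=O(1)$;
\item for every $z\in\R$, uniformly in $u\in[0,R]$,
\[ \E\big[\calN_r([u,u+b])\mid Z=z\big]=(w(z)+o(1))\,b\lambda(r). \]
\end{enumerate}
Then $\Psi_R$ converges in law to the Cox process $\Pi$ with intensity $w(N)\,dx\otimes e^{-y}dy$.
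\end{proposition}

Under these assumptions, Corollary \ref{c:b} and Lemma \ref{l:L} show that $r=r_R(y)$ satisfies
\begin{equation}\label{e:scales}
L(r)\sim\log R,\qquad\log r=o(\sqrt{\log R}),\qquad b\le r,\qquad P(r)=O(r/R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:gen}]
Take $Z$ independent of $f$ and $w=1$, so that (2) is trivial. By Lemma \ref{l:abs}, \eqref{e:b} and \eqref{e:scales},
\[ \capa(r+b)\le CL(r+b)\le C(L(r)+\log2)=O(\log R). \]
Thus $\Gamma_R=O((\log R)^2)$, whereas $\kappa_R\le\bar K(R^{1/4})=o((\log R)^{-2})$.
\end{proof}

\subsection{Proof of Proposition \ref{p:gen}}
\emph{Step 1: a block rarely contains two large gaps.} Let $r=r_R(y)$ and let $B$ be an interval of length $s$. We claim that
\begin{equation}\label{e:one}
\E\big|\calN_r(B)-\id_{M_r(B)>0}\big|=o(s/R).
\end{equation}
By \eqref{e:M}, the left-hand side is at most $G(r)+\E[\calN_r(B)(\calN_r(B)-1)]$. By \eqref{e:scales}, $G(r)=o(s/R)$.

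Put $\eta=r^{-2}$ and $r'=r-\eta$. A gap longer than $r$ contains $[x,x+r']$, where $x$ is its first point in $\eta\Z$. Hence
\[ \E\big[\calN_r(B)(\calN_r(B)-1)\big]\le\frac{Cs}\eta\sum_d\phi(r',d), \]
where $d$ runs over a progression of step $\eta$ in $[0,s]$. By Lemma \ref{l:G}, $P(r')=O(r/R)$. For $d\le R^{1/4}$ we use \eqref{e:near} with $n=7$. For $d>R^{1/4}$ we use \eqref{e:far}, in which the exponential is bounded by \eqref{e:S} and assumption (1). The resulting bound is
\[ \frac{Cs}R\,r^5\Big(r^{-6}+r^{1/2}R^{-1/4}+\frac{rs}R\Big), \]
which is $o(s/R)$ by \eqref{e:scales}.

\smallskip
\emph{Step 2: maxima over strips.} Fix $m\geq1$ and $y_1,\dots,y_m\in\R$. Let $X_j$ be the greatest height of a point of $\Psi_R$ over $[(j-1)/m,j/m]$, or $-\infty$ if there is none. We show that
\begin{equation}\label{e:void}
\P[X_j\le y_j\ \forall j]\to\E\exp\Big(-\frac{w(N)}m\sum_je^{-y_j}\Big).
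\end{equation}

In $[(j-1)R/m,jR/m]$ place as many blocks $B$ of length $s$ as possible, each followed by a corridor of length $s'$. For such a block write $\calN_B=\calN_r(B)$ and $M_B=M_r(B)$, where $r=r_R(y_j)$. The blocks cover all but $o(R)$ of $[0,R]$. By a first moment bound and \eqref{e:one}, the left-hand side of \eqref{e:void} is $\P[M_B\le0\ \forall B]+o(1)$.

Given $Z$, the covariance of $f$ between different enlarged blocks $B+[0,r]$ is at most $\kappa_R$ in absolute value. Apply Proposition \ref{p:split} conditionally on $Z$ and take expectations. With $q_B=\P[M_B>0\mid Z]$, this gives
\[ \Big|\P[M_B\le0\ \forall B]-\E\prod_B(1-q_B)\Big|\le2\sum_B\P\big[|M_B|\le\sqrt{\kappa_R}|N|\big]. \]
By Lemma \ref{l:anti} and assumption (1), each of the at most $R/s$ terms on the right is $o(s/R)$.

Let $p_B=\E[\calN_B\mid Z]$. By \eqref{e:one}, $\E\sum_B|q_B-p_B|\to0$, so we may replace $q_B$ by $\min\{p_B,1\}$ in the product. Since $b=o(s)$, assumption (2) shows that on $\{Z=z\}$ we have $p_B=(w(z)+o(1))e^{-y_j}s/R$, uniformly over the blocks of the $j$-th strip. Dominated convergence now gives \eqref{e:void}.

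\smallskip
\emph{Step 3: the point process.} By \eqref{e:void}, $(X_j)_{j\le m}$ converges in law to the corresponding vector for $\Pi$. Let $F$ be a continuous function on $[0,1]\times(\R\cup\{\infty\})$ vanishing at heights at most $y$, and let $\omega$ be its modulus of continuity in the first variable. Then
\[ \E\Big|\int F\,d\Psi_R-\sum_jF(j/m,X_j)\Big|\le\omega(1/m)e^{-y}+\|F\|_\infty\Big(e^{-y}-\sum_j\P[X_j>y]\Big), \]
because the last bracket is the mean number of points above $y$ which are not highest in their strip. The same bound holds for $\Pi$. As $R\to\infty$ the bracket tends to
\[ e^{-y}-m\,\E\big[1-\exp(-w(N)e^{-y}/m)\big], \]
and this tends to $0$ as $m\to\infty$. Hence $\int F\,d\Psi_R$ converges in law to $\int F\,d\Pi$. \qed

\subsection{A criterion for failure}
The next lemma detects when the mean number of large gaps comes from atypical values of a global mode. It does not require (P).

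\begin{lemma}\label{l:fail}
Let $R,r,b,t,z>0$ be arbitrary. Let $Z$ be a standard Gaussian variable, jointly Gaussian with $f$, such that $\Cov(Z,f(x))>t$ on $[0,R+b+r]$. Then
\[ \P[M_r([0,R])\ge0]\le\P[|Z|>z]+2e^{z+1/2}(R/b+1)\,\P[M_r^+([0,b])>t]. \]
\end{lemma}

\begin{proof}
Cover $[0,R]$ by at most $R/b+1$ consecutive intervals $J$ of length $b$. By \eqref{e:cm} with $Y=-Z$,
\[ \P[M_r^+(J)\ge0,\ Z\le z]\le e^z\,\E\big[\id_{M_r^+(J)\ge0}\,e^{-Z}\big]\le e^{z+1/2}\,\P[M_r^+(J)>t]. \]
Negative gaps are handled by symmetry.
\end{proof}

\section{Regular logarithmic decay}\label{s:gold}

In this section $f$ is as in Theorem \ref{t:gold}. It satisfies (P) by Lemma \ref{l:P}.

\subsection{Entropic repulsion}
Let $Y_J$ be the average of $f$ over $J\cap\Z$. Suppose that $r\le\rho=r^{1+o(1)}$. Then, uniformly over $x\in[0,\rho]$ and intervals $J\subset[0,\rho]$ with $|J|\ge r/2$,
\begin{equation}\label{e:flat}
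\Cov(Y_J,f(x))=(1+o(1))K(r).
\end{equation}
Indeed, the points $j$ within $r^{1-\eps}$ of $x$ contribute $O(r^{-\eps})$. For all other points, $K(x-j)/K(r)$ lies between $1-o(1)$ and $(1-\eps)^{-\gamma}+o(1)$. Integrating \eqref{e:flat} against a probability measure and using Cauchy--Schwarz, we obtain
\begin{equation}\label{e:cap}
\capa(\rho)\le(1+o(1))/K(r).
\end{equation}

The next lemma is a form of the entropic repulsion established in \cite{ffm26}, where decoupling is used in a similar way. We include a proof because we need a very small exceptional probability.

\begin{lemma}\label{l:rep}
For every $\eps\in(0,1)$ there is a $c>0$ such that, for large $r$ and every interval $J$ with $|J|\ge r/2$,
\[ \P\big[\calP^+_J\cap\{Y_J\le(1-\eps)\ell\}\big]\le\exp(-r^c). \]
\end{lemma}

\begin{proof}
By truncating the spectral density, write $f=\xi+g$, where $\xi$ is as in Proposition \ref{p:dec} and has standard deviation $v\ge1-\eps/4$. Let $a=(1-\eps/2)\ell$ and $c=\eps/12$. Then $\Phi(-a/v)\ge r^{-1+3c}$ for large $r$. It follows that
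\[ -q^{-1}\log\Phi(x/v)\ge r^{-1+2c}(a-x)\qquad\text{for all }x\in\R. \]
This is trivial for $x\ge a$. For $|x|\le a$ the left-hand side is at least $r^{-1+3c}/q$, and for $x\le-a$ it is at least $x^2/(2q)$.

Let $n=|J\cap\Z|$, and let $\bar g,\bar\xi$ be the averages of $g,\xi$ over $J\cap\Z$. By Proposition \ref{p:dec},
\[ \P[\calP_J^+\mid g]\le\prod_{j\in J\cap\Z}\Phi(g(j)/v)^{1/q}\le\exp\big(-r^{-1+2c}n(a-\bar g)\big). \]
If $\bar g\le a-1$, this is at most $\exp(-r^{2c}/3)$. If instead $\bar g>a-1$ and $Y_J\le(1-\eps)\ell$, then $\bar\xi<-1$. This has probability at most $e^{-n/(2q)}$.
\end{proof}

Since $\Var Y_{[0,r]}\sim K(r)$, Lemma \ref{l:rep} gives $L\ge(1-o(1))\ell^2/(2K(r))$. The matching upper bound follows from Lemma \ref{l:L} and \eqref{e:cap}. This recovers the asymptotics of \cite{ffm26},
\begin{equation}\label{e:Lasym}
L(r)\sim\frac{\ell^2}{2K(r)}\sim\frac{(\log r)^{1+\gamma}}A .
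\end{equation}
In particular $G(r^{1+\eps})=o(G(r))$, so $r^{1+\eps}\lambda(r)\ge P(r)$ for large $r$. Together with Lemma \ref{l:G}, this shows that for every $\gamma>0$
\begin{equation}\label{e:bgold}
b(r)\le r^{1+o(1)},\qquad\theta(r)\sim L(r).
\end{equation}

\begin{lemma}[Response to a shift]\label{l:resp}
Let $t_r=K(r)/\ell$, and let $E=\{M_r^+([0,b'])>0\}$, where $0\le b'\le b=b(r)$. Let $\alpha\in\R$, and let $h_r$ be continuous functions with $h_r=(\alpha+o(1))t_r$ uniformly on $[0,r+b]$. Then $\P[f+h_r\in E]\sim e^\alpha\P[E]$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $Y=Y_{[0,r+b]}$. We first show that $Y/\ell\to1$ conditionally on $E$. Recall that $\P[E]\ge e^{-L}$, and that $\ell^2/(2\Var Y)\sim L$ by \eqref{e:flat} and \eqref{e:Lasym}. Hence, for each $\eps>0$ and large $r$,
\begin{equation}\label{e:up}
\P\big[|Y|>u\ell\mid E\big]\le2e^{-c_\eps u^2L}\qquad\text{for all }u\ge1+\eps.
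\end{equation}
On $E$, the process is positive on one of at most $b+2$ intervals $J=[j,j+r-1]\subset[0,r+b]$ with $j\in\Z$. By \eqref{e:flat}, $\Var(Y-Y_J)=o(K(r))$ uniformly in $J$, so $\P[|Y-Y_J|>\eps\ell]\le e^{-2L}$ for large $r$. With Lemma \ref{l:rep} this gives
\[ \P\big[E\cap\{Y\le(1-2\eps)\ell\}\big]\le(b+2)\big(e^{-r^c}+e^{-2L}\big)=o(\P[E]). \]

Combining this with \eqref{e:up}, we have $\E[e^{\alpha'Y/\ell}\mid E]\to e^{\alpha'}$ for every $\alpha'\in\R$. Apply \eqref{e:cm} to $\alpha'Y/\ell$, whose variance tends to $0$. The associated shift equals $(\alpha'+o(1))t_r$ on $[0,r+b]$, and it multiplies $\P[E]$ by $e^{\alpha'}+o(1)$. As $E$ is increasing, we conclude by letting $\alpha'$ tend to $\alpha$ from either side.
\end{proof}

\subsection{Proof of Theorem \ref{t:gold}}
Fix $y$ and let $r=r_R(y)$. By \eqref{e:Lasym} and \eqref{e:bgold}, $\log R\sim(\log r)^{1+\gamma}/A$. Let $Z$ be $Y_{[0,R]}$ divided by its standard deviation. By \eqref{e:flat} at scale $R$, uniformly on $[0,2R]$,
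\[ \tau=(1+o(1))K(R)^{1/2}=(1+o(1))\beta_Rt_r,\qquad\text{where}\quad\beta_R^2:=\frac{K(R)}{t_r^2}\sim2A^{\gamma-1}(\log r)^{1+\gamma-\gamma^2}. \]

Suppose that $\gamma\ge\varphi$. Then $\beta_R\to\beta$, where we set $\beta=0$ if $\gamma>\varphi$. We verify the assumptions of Proposition \ref{p:gen} with $w(z)=e^{-\beta^2/2}\cosh(\beta z)$. By \eqref{e:cap}, $K(R)\Gamma_R=O(\beta_R^2)=O(1)$. Since $s'=R^{1-o(1)}$ we have $\kappa_R=o(K(R))$, and also $\bar K(R^{1/4})=O(K(R))$. So (1) holds.

For (2), let $u=u_R\in[0,R]$ be arbitrary, and let $E$ be either $\{M_r^+([u,u+b])>0\}$ or $\calP^+_{[u,u+r]}$. By \eqref{e:cm} and Lemma \ref{l:resp}, for every $\alpha\in\R$,
\[ \E[e^{\alpha Z}\mid E]=e^{\alpha^2/2}\,\frac{\P[f+\alpha\tau\in E]}{\P[E]}\to e^{\alpha^2/2+\alpha\beta}. \]
So the law of $Z$ given $E$ converges to that of $\beta+N$. Its density with respect to the standard Gaussian law is $\P[E\mid Z=z]/\P[E]$. This is non-decreasing in $z$ because $\tau>0$, and therefore it converges pointwise to $e^{\beta z-\beta^2/2}$.

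By \eqref{e:M} and $b\le r$, the count $\calN_r^+([u,u+b])$ is the difference of the indicators of the two events $E$. Their probabilities are $\frac32b\lambda(r)$ and $b\lambda(r)$. Hence
\[ \E\big[\calN_r^+([u,u+b])\mid Z=z\big]=\tfrac12\big(e^{\beta z-\beta^2/2}+o(1)\big)b\lambda(r). \]
For negative gaps, $z$ is replaced by $-z$. Adding the two gives (2), and proves the first two items of the theorem.

Now suppose that $\gamma<\varphi$. Then $\beta_R\to\infty$, so for any fixed $\alpha>0$ we eventually have $\tau>\alpha t_r$ on $[0,2R]$. By Lemma \ref{l:resp} and \eqref{e:b}, $\P[M_r^+([0,b])>\alpha t_r]\le2e^{-\alpha}b\lambda(r)$ for large $R$. Since $r+b=R^{o(1)}$, Lemma \ref{l:fail} gives
\[ \limsup_{R\to\infty}\P\big[\Psi_R([0,1]\times(y,\infty))>0\big]\le\P[|N|>z]+Ce^{z-\alpha-y}. \]
Let $\alpha\to\infty$ and then $z\to\infty$. \qed

\section{Counterexamples}\label{s:counter}

We add slowly varying components at a sparse sequence of scales, each of which destroys the approximation at one value of $R$. All spectral densities in this section are supported in $[-2,2]$, so all paths are entire. We allow the variance of $f$ to lie in $[1,2]$, which affects only the constants in earlier results.

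\subsection{The construction}
Call $r$ a \emph{bad length} for $f$ if $\lambda(r)>0$ and
\[ \P\big[M_r([0,1/\lambda(r)])\ge0\big]<1/2 . \]
With $R=1/\lambda(r)$, this probability is at least $\P[\Psi_R([0,1]\times(0,\infty))>0]$. Under the Poisson approximation the latter tends to $1-1/e>1/2$. So it suffices to produce arbitrarily large bad lengths.

A bad length remains bad when we add an independent process of sufficiently small variance. Indeed, as the variance tends to zero, the added process tends to zero locally uniformly in probability. The functions $G$ then converge pointwise. Being convex and differentiable, so do their derivatives. Hence $M_r([0,1/\lambda(r)])$ converges in probability, and the portmanteau theorem applies.

Let $g$ be a unit-variance SGP with a smooth spectral density supported in $\{1\le|s|\le2\}$. Its covariance $k$ is a Schwartz function with $\int k=0$, and $k\ge\cos1>1/2$ on $[0,1/2]$. Let $f_0$ be a unit-variance SGP with a smooth spectral density. A \emph{partial sum} is a process of variance less than $2$ of the form
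\[ F=f_0+\sum_{i=1}^na_ig_i(\cdot/\Lambda_i), \]
where $\Lambda_i\ge1$ and the $g_i$ are independent copies of $g$.

\begin{proposition}\label{p:bad}
In each case below, $g$ is independent of $F$.
\begin{enumerate}
\item Suppose that the spectral density of $f_0$ is positive at the origin. There are $C_1,C_2>0$ such that, for every partial sum $F$, every sufficiently large $r$ is a bad length for $F+ag(\cdot/\Lambda)$, where $a=C_1/r$ and $\Lambda=e^{C_2r}$.
\item Suppose that $f_0$ has the law of $g$. For every partial sum $F$ and every sufficiently large even $m$, there are $r\ge m/2$ and $0<a\le\exp(-m^{1/4})$ such that $r$ is a bad length for $F+ag(\cdot/\Lambda)$, where $\Lambda=e^{m^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:counter} assuming Proposition \ref{p:bad}]
Apply the proposition repeatedly to choose amplitudes $a_n$, increasing scales $\Lambda_n$, and bad lengths $r_n\to\infty$. Take $a_1\le1/2$ and $a_{n+1}\le a_n/2$, decreasing so fast that every $r_n$ remains bad for
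\[ f=f_0+\sum_{n\ge1}a_ng_n(\cdot/\Lambda_n). \]
This process has a spectral density, which dominates that of $f_0$.

The contribution to $K(x)$ of $f_0$ and of the terms with $\Lambda_n<\sqrt x$ is $O(1/x)$. The other terms contribute at most $2a_n^2$, where $n$ is the first index with $\Lambda_n\ge\sqrt x$. In case (1), $a_n^2=C(\log\Lambda_n)^{-2}$. In case (2), $a_n^2\le\exp(-2(\log\Lambda_n)^{1/8})$. These give the stated bounds on $K$.
\end{proof}

\subsection{Proof of Proposition \ref{p:bad}}
We need two small-ball estimates. The first is that, for $r\ge1$ and $0<t\le1$, with an absolute constant $C$,
\begin{equation}\label{e:sb1}
\P\Big[\sup_{[0,r]}|f|\le t\Big]\ge\exp\big(-Cr\log^2(2/t)\big).
\end{equation}
By Taylor expansion, the event holds if $|f^{(i)}(j)|\le te^{-4}4^i$ for all integers $i\ge0$ and $0\le j\le r$. The standard deviation of $f^{(i)}(j)$ is at most $2^{i+1}$. \v{S}id\'ak's inequality \cite{sid67} bounds the probability of these constraints below by the product of their probabilities, which gives \eqref{e:sb1}.

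The second is that, if $f_0$ is a component of $f$ and $D\subset\Z$ is finite, then
\begin{equation}\label{e:sb2}
\P\Big[\sum_{j\in D}|f(j)|\le t|D|\Big]\le e^{|D|}\,\E\prod_{j\in D}e^{-|f(j)|/t}\le(Ct)^{c|D|},
\end{equation}
with constants depending only on $f_0$. This is Proposition \ref{p:dec} for $f_0$, applied conditionally on $f-f_0$.

\begin{proof}[Proof of (1)]
Let $f=F+ag(\cdot/\Lambda)$. The constants $c,C,C'$ will depend only on $f_0$, while the meaning of `large $r$' may depend on $F,C_1,C_2$. The covariance $K_F$ of $F$ has integral $\iota>0$, and $\iota$ depends only on $f_0$ because $\int k=0$. Also $f$ satisfies (P) with the same $K_+$ as $f_0$.

We first bound $R=1/\lambda(r)$. By \eqref{e:sb1} and Lemma \ref{l:shift}, $P(r)\ge e^{-Cr}$. For fixed $C'$ and large $r$, the uniform probability measure on $[0,C'r]$ has energy at most $2\iota/(C'r)+a^2\le3\iota/(C'r)$. So $L(C'r)\ge cC'r$ by Lemma \ref{l:abs}. For a suitable $C'$ we get $G(C'r)\le P(r)$, and hence
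\[ b(r)\le C'r,\qquad R\le C're^{Cr}. \]
These bounds hold whatever the value of $\Lambda$. Choose $C_2$ so that $R+2r\le\Lambda/2$ for large $r$.

Let $b=\min\{b(r),r/2\}$ and $E=\{M_r^+([0,b])>0\}$. By \eqref{e:b}, $(R/b+1)\P[E]\le C$. Let $\chi(x)=(1-4|x-3/4|)_+$ and
\[ Y=\frac1{2\iota}\sum_{j\in\Z}\chi(j/r)f(j). \]
By Poisson summation, $\sum_jK_F(x-j)=\iota$ for all $x$. Since $a^2r\to0$, it follows that $\Cov(Y,f(x))=\chi(x/r)/2+o(1)\le1$, uniformly in $x$.

On $E$ we have $f>0$ on $[r/2,r]$, and so $Y\ge0$. Applying \eqref{e:sb2} with $D=\Z\cap[5r/8,7r/8]$, we find $c>0$ such that $\P[E\cap\{Y\le cr\}]\le e^{-r}\P[E]$. By \eqref{e:cm} and the monotonicity of $E$,
\[ \P[M_r^+([0,b])>a/2]\le\E\big[\id_E\,e^{-aY/2}\big]\le\big(e^{-cC_1/2}+e^{-r}\big)\P[E]. \]
Finally, $Z=g(0)$ satisfies $\Cov(Z,f(x))=ak(x/\Lambda)>a/2$ on $[0,\Lambda/2]$. Lemma \ref{l:fail} with $z=1$ gives
\[ \P[M_r([0,R])\ge0]\le\tfrac13+C\big(e^{-cC_1/2}+e^{-r}\big), \]
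which is less than $1/2$ once $C_1$ and $r$ are large.
\end{proof}

\begin{proof}[Proof of (2)]
Constants may now depend on $F$, whose spectral density is supported in $\{\delta\le|s|\le2\}$ for some $\delta>0$. For integers $0\le j\le m/2$ put
\[ t_j=8^{-j}\exp(-m^{1/4}),\qquad p_j=\P\big[F\ge-t_j\text{ on }[0,m-j]\big]. \]
By \eqref{e:sb1}, $p_0\ge\exp(-Cm^{3/2})$.

We claim that $p_{m/2}\le\exp(-cm^2)$; this is an elementary variant of the spectral gap bound of \cite{ffjnn20}. Let $w_i=2^{-m/2}\binom{m/2}i$ and $W=\sum_iw_iF(i)$. Choose $c_1>0$ so small that
\[ \Var W\le2\cos(\delta/2)^m\le2e^{-6c_1m}\qquad\text{and}\qquad t_{m/2}\le e^{-2c_1m}. \]
Then $W\le e^{-2c_1m}$ except with probability at most $\exp(-e^{2c_1m}/4)$. If also $F\ge-t_{m/2}$ on $[0,m/2]$, then $\sum_iw_i|F(i)|\le3e^{-2c_1m}$. The set $D=\{i:w_i\ge e^{-c_1m}\}$ has at least $cm$ elements, and $\sum_{i\in D}|F(i)|\le3e^{-c_1m}$. So the claim follows from \eqref{e:sb2}.

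Hence there is a first index $j<m/2$ with $p_{j+1}\le e^{-\sqrt m}p_j$, and it satisfies $p_j\ge\exp(-Cm^{3/2})$. Set $r=m-j$, $a=t_j/16$ and $f=F+ag(\cdot/\Lambda)$. Then
\[ P(r)\ge p_j\,\P\big[g>16\text{ on }[0,r/\Lambda]\big]\ge cp_j. \]
On the other hand, by Proposition \ref{p:dec} and the Borell--TIS inequality,
\[ P(m^2)\le\P\big[F\ge-1\text{ on }[0,m^2]\big]+\P\Big[a\sup_{[0,1]}|g|>1\Big]\le e^{-cm^2}. \]
Therefore $m^2\lambda(r)\ge G(r)-G(m^2)\ge cp_j$, and $R=1/\lambda(r)\le Cm^2/p_j=o(\Lambda)$.

Suppose that $M_r([0,R])\ge0$ and that $|g|\le2$ on $[0,(R+r)/\Lambda]$. Since $2a=t_{j+1}$, one of $\pm F$ is at least $-t_{j+1}$ on $[i,i+r-1]$ for some integer $0\le i\le R+1$. Thus
\[ \P[M_r([0,R])\ge0]\le\P[|N|>2]+o(1)+2(R+2)p_{j+1}. \]
The last term is $O(m^2e^{-\sqrt m})$, so $r$ is a bad length for large $m$.
\end{proof}

\begin{remark}
The exponent $2$ cannot be lowered even for positive decreasing kernels. In the proof of (1), the condition $\int k=0$ served only to make $C_1,C_2$ independent of $F$. So we may instead let both $f_0$ and $g$ have a positive Schwartz covariance which decreases on $[0,\infty)$. One choice is a multiple of $\psi*\psi$, where $\psi(x)=\int_{|x|}^\infty t\,\zeta(t)^2dt$ and $\zeta\neq0$ is a real even Schwartz function with spectrum in $[-1,1]$. Given $\gamma<2$, we can take each $r_n$ so large that $a_n^2\le(\log\Lambda_n)^{-\gamma}$. This gives a counterexample whose kernel is positive, decreasing on $[0,\infty)$, and $O((\log x)^{-\gamma})$.
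\end{remark}

\end{document}
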